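# Partition function zeros at first-order phase transitions: A short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biskup, Borgs, Chayes, Kleinwaks and Kotecký proved that, near a line of two-phase coexistence, the zeros of a periodic partition function solve two explicit equations up to an error that is generically exponentially small. We give a short proof of their theorem, under the same assumptions and with the same uniformity. It consists of one rescaling estimate and the contraction principle. The same estimate yields their theorems on root degeneracy and on multiple points. We also give short proofs of their description of the phase diagram and of their local Lee-Yang theorem.

## 1. Introduction

### 1.1. Motivation

Yang and Lee [7, 11] explained phase transitions by the approach of complex zeros of the partition function to the physical parameter values. For first-order transitions, Biskup, Borgs, Chayes, Kleinwaks and Kotecký [2, 3] made this picture quantitative. They start from a representation of the partition function as a sum over metastable phases, which goes back to [5, 6] and is verified for a large class of spin models in [4].

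Their main result [3, Theorem 2.3] matches individual zeros with the solutions of two explicit equations. Its proof, the only one we know of, uses three lemmas that prepare for Rouché's theorem, three further auxiliary results, Brouwer's fixed point theorem, and the topology of the phase diagram. The purpose of this paper is to replace that argument by a direct one.

### 1.2. Basic ideas

Let $N=L^d$ be the volume. Where only phases $m$ and $n$ matter, the partition function is close to $q_m\zeta_m^N+q_n\zeta_n^N$. The difficulty is that the weights $\zeta_k$ need not be analytic, so Rouché's theorem cannot compare these two functions. In [3] they are compared through a third, analytic one.

We instead treat both as $C^1$ maps of the plane. On the scale $1/N$, and after normalization, both are $C^1$-close to the same sum

$$E(w)=c_me^{v_mw}+c_ne^{v_nw},\qquad v_m\ne v_n.$$

Such a sum cannot be small together with its derivative. Hence, near a zero of either map, both maps are small perturbations of an invertible affine map. The contraction principle then gives existence, uniqueness, distance and separation of the zeros at once.

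### 1.3. Discussion of assumptions and results

The assumptions and theorems below are those of [3]. The main one is Theorem 2.3. Its proof is Sect. 4.2, together with Lemmas 4.1 and 4.2. Theorems 2.1, 2.2, 2.4 and 2.5 are Theorems 2.1, 2.2, 2.5 and 2.7 of [3]. No result of [3] is used. Its two supplementary propositions, on the density of zeros and on a covering of the domain, are not treated here.

Several ingredients are borrowed. The rescaling and the use of Rouché's theorem at multiple points come from [3], as does the reflection argument for the Lee-Yang theorem. Lemma 4.2 is the standard step in the proof of the inverse function theorem, and a version for analytic maps appears in [3, Lemma 5.3]. Lemma 4.3 rests on a crude form of Cartan's estimate for polynomials [8]. For sums of powers of fixed analytic functions, the limit set of the zeros was found by Beraha, Kahane and Weiss [1] and by Sokal [10], and counting results are given by Sjöstrand [9].

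## 2. Main results

### 2.1. Complex phase diagram

Fix a domain $\mathscr O\subset\mathbb C$, a set of phases $\mathcal R=\{1,\dots,r\}$ with $r\ge2$, and functions $\zeta_m\colon\mathscr O\to\mathbb C$ for $m\in\mathcal R$. Put

$$\zeta=\max_m|\zeta_m|,\qquad a_m=\log\frac{\zeta}{|\zeta_m|}\in[0,\infty],\qquad v_m=\frac{\partial_z\zeta_m}{\zeta_m}.$$

Phase $m$ is *stable* at $z$ if $a_m(z)=0$, and $\mathcal Q(z)$ is the set of phases stable at $z$. The *coexistence set* is $\mathscr G=\{z:|\mathcal Q(z)|\ge2\}$. Points with $|\mathcal Q(z)|\ge3$ are *multiple points*. We write $\mathbb D_s(z)$ for the open disc of radius $s$ about $z$.

**Assumption A.** There is $\alpha>0$ such that:

1. $\inf_{\mathscr O}\zeta>0$.
2. Each $\zeta_m$ is $C^2$ in the real sense, and $\partial_{\bar z}\zeta_m=0$ wherever $m$ is stable.
3. $|v_m(z)-v_n(z)|\ge\alpha$ for distinct $m,n\in\mathcal Q(z)$.
4. At a multiple point $z$, the numbers $v_m(z)$, $m\in\mathcal Q(z)$, are the vertices of a strictly convex polygon.

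**Theorem 2.1.** *Under Assumption A, every compact subset of $\mathscr O$ is covered by finitely many open discs $\mathbb D\subset\mathscr O$, in each of which $\mathscr G\cap\mathbb D$ has one of the following forms:*

1. *It is empty.*
2. *It is a simple $C^2$ arc with both ends on $\partial\mathbb D$.*
3. *It consists of one multiple point $z_0$ and $|\mathcal Q(z_0)|$ disjoint simple $C^2$ arcs from $z_0$ to $\partial\mathbb D$, which meet at $z_0$ at positive angles.*

*Exactly two phases coexist along each arc. Consequently, $\mathscr G$ is a union of at most countably many simple $C^2$ arcs and closed curves that meet only at endpoints.*

### 2.2. Partition function zeros

Let $d\ge2$, let $L$ range over an infinite set of positive integers, and write $N=L^d$. For each $L$ we are given a function $Z=Z_L^{\rm per}$ on $\mathscr O$. Define

$$\mathscr S_\epsilon(m)=\{a_m<\epsilon\},\qquad 
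\mathscr U_\epsilon(\mathcal Q)=\bigcap_{m\in\mathcal Q}\mathscr S_\epsilon(m)\setminus\bigcup_{k\notin\mathcal Q}\overline{\mathscr S_{\epsilon/2}(k)},$$

$$\mathscr G_\epsilon=\bigcup_{m\ne n}\overline{\mathscr S_{\epsilon/2}(m)}\cap\overline{\mathscr S_{\epsilon/2}(n)}.$$

Thus $z\in\mathscr U_\epsilon(\mathcal Q)$ implies

$$a_m(z)<\epsilon\quad(m\in\mathcal Q),\qquad a_k(z)\ge\epsilon/2\quad(k\notin\mathcal Q).\tag{2.1}$$

The converse holds when the second inequality is strict. In particular, every $z$ lies in $\mathscr U_\epsilon(\mathcal Q)$ for $\mathcal Q=\{m:a_m(z)<\epsilon\}$.

**Assumption B.** There are positive constants $\kappa,\tau,\tilde\alpha,M,C_0,\dots,C_{r+1}$, positive integers $q_m$, and functions $\zeta_m^{(L)}$ on $\mathscr S_{\kappa/L}(m)$ such that, for all large $L$:

1. $Z$ is analytic in $\mathscr O$.
2. $\zeta_m^{(L)}$ is analytic and nowhere zero, and $\theta_m=\log(\zeta_m^{(L)}/\zeta_m)$ satisfies
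$$|\theta_m|\le e^{-\tau L},\qquad|\partial_z\theta_m|+|\partial_{\bar z}\theta_m|\le e^{-\tau L}.$$
3. $|\partial_z^\ell\zeta_m^{(L)}/\zeta_m^{(L)}|\le M$ for $1\le\ell\le r$. The functions $b_m=\partial_z\zeta_m^{(L)}/\zeta_m^{(L)}$ satisfy $|b_m-b_n|\ge\tilde\alpha$ for $m\neq n$, wherever both are defined.
4. For every $\mathcal Q\subset\mathcal R$ and $0\le\ell\le r+1$,
$$\Bigl|\partial_z^\ell\Bigl(Z-\sum_{m\in\mathcal Q}q_m(\zeta_m^{(L)})^N\Bigr)\Bigr|\le C_\ell N^{\ell+1}e^{-\tau L}\zeta^N\quad\text{on }\mathscr U_{\kappa/L}(\mathcal Q).$$

With a single phase, B2 and B4 leave no zeros for large $L$, so nothing is lost by taking $r\ge2$. The first theorem confines the zeros and bounds their multiplicity.

**Theorem 2.2.** *Assume A1, A2 and B, and let $\omega_L\to\infty$. For large $L$, all zeros of $Z$ lie in $\mathscr G_{\omega_L/N}$. A zero in $\mathscr U_{\kappa/L}(\mathcal Q)$ has multiplicity at most $|\mathcal Q|-1$. In particular, every zero has multiplicity at most $r-1$.*

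For $\mathcal Q=\{m,n\}$ with $m\ne n$, let $\Omega_L(\mathcal Q)$ be the set of solutions of

$$q_m^{1/N}|\zeta_m(z)|=q_n^{1/N}|\zeta_n(z)|,\qquad N\operatorname{Arg}\frac{\zeta_m(z)}{\zeta_n(z)}=\pi\pmod{2\pi}.\tag{2.2}$$

Let $\gamma_L$ be a sequence with

$$\liminf_{L\to\infty}\frac{N\gamma_L}{\log L}>4d,\qquad\limsup_{L\to\infty}L^{d-1}\gamma_L<2\tau.\tag{2.3}$$

For $z\in\mathscr U_{\gamma_L}(\mathcal Q)$, set

$$\delta_L(z)=\begin{cases}e^{-\tau L},&z\in\mathscr U_{2\kappa/L}(\mathcal Q),\\ Ne^{-N\gamma_L/2},&\text{otherwise.}\end{cases}$$

The main theorem is as follows.

**Theorem 2.3.** *Assume A1, A2, B and (2.3). There are positive constants $B,C,D,L_0$ such that the following holds for all $L\ge L_0$, all $\mathcal Q$ with $|\mathcal Q|=2$ and all $z\in\mathscr U_{\gamma_L}(\mathcal Q)$. In each claim, the disc mentioned is assumed to lie in $\mathscr O$.*

1. *If $z\in\mathscr G$, then $\mathbb D_{D/N}(z)$ contains a zero of $Z$.*
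2. *If $Z(z)=0$, then $\mathbb D_{C\delta_L(z)}(z)$ contains exactly one point of $\Omega_L(\mathcal Q)$.*
3. *If $z\in\Omega_L(\mathcal Q)$, then $\mathbb D_{C\delta_L(z)}(z)$ contains exactly one zero of $Z$, counted with multiplicity.*
4. *If $Z(z)=0$, then $\mathbb D_{B/N}(z)$ contains no other zero of $Z$.*

Near a multiple point, the zeros are described by a longer exponential sum.

**Theorem 2.4.** *Assume A1, A2 and B. Let $z_{\rm M}$ be a multiple point, $\mathcal Q=\mathcal Q(z_{\rm M})$ and $q=|\mathcal Q|$. Let $N\rho_L\to\infty$ and $N^{1-1/(2q)}\rho_L\to0$. For large $L$ there is an open, connected and simply connected set $\mathscr U$ with*

$$\mathbb D_{\rho_L}(z_{\rm M})\subset\mathscr U\subset\mathbb D_{\rho_L+N^{-1-1/q}}(z_{\rm M})$$

*in which the zeros of $Z$ are in bijection, counting multiplicity, with the solutions of*

$$\sum_{m\in\mathcal Q}q_m\exp\bigl\{iN\operatorname{Arg}\zeta_m(z_{\rm M})+N(z-z_{\rm M})v_m(z_{\rm M})\bigr\}=0.\tag{2.4}$$

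*Corresponding points are at most $N^{-1-1/q}$ apart.*

### 2.3. Local Lee-Yang theorem

Let $\mathbb T$ be the unit circle and write $\hat z=1/\bar z$.

**Theorem 2.5.** *Assume A and B. Let $\mathscr D\subset\mathscr O$ be the compact closure of an open set that meets $\mathbb T$, and suppose $\mathscr D$ is invariant under $z\mapsto\hat z$. Suppose that $\mathscr D\cap\mathscr G$ is connected, that only two phases $+$ and $-$ are stable in $\mathscr D$, that $q_+=q_-$, and that*

$$Z(z)=\overline{Z(\hat z)},\qquad\zeta_+(z)=\overline{\zeta_-(\hat z)}\qquad(z\in\mathscr D).$$

*Then, for large $L$, all zeros of $Z$ in $\mathscr D$ lie on $\mathbb T$. The number of zeros on an arc $I\subset\mathscr D\cap\mathbb T$ is $\frac N{2\pi}\int_I|v_+-v_-|\,|dz|+O(1)$.*

*Proof.* By symmetry, both phases are stable on $\mathscr D\cap\mathbb T$. By A2 and A3, the map $\psi=\zeta_+/\zeta_-$ has an invertible differential there, so it is bi-Lipschitz near each point of that set. Since $\psi(\hat z)=1/\overline{\psi(z)}$, compactness gives

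$$|z-\hat z|=O\bigl(\bigl||\psi(z)|-1\bigr|\bigr)\quad\text{for }z\in\mathscr D\text{ near }\mathscr D\cap\mathbb T.\tag{2.5}$$

As $|\psi|=1$ on $\mathscr D\cap\mathscr G$, the nonempty closed set $\mathscr D\cap\mathbb T$ is also open in $\mathscr D\cap\mathscr G$. The two sets are therefore equal.

For $k\ne\pm$, the function $a_k$ is bounded away from zero on $\mathscr D$. Apply B2 and B4 at each $z$, with $\mathcal Q=\{k:a_k(z)<\kappa/L\}$. This gives, uniformly on $\mathscr D$,

$$Z=q_+(\zeta_+^N+\zeta_-^N)+o(\zeta^N).\tag{2.6}$$

A zero $z\in\mathscr D$ thus has $a_\pm(z)=o(1/N)$. By compactness it lies within $o(1)$ of $\mathscr D\cap\mathscr G=\mathscr D\cap\mathbb T$, and (2.5) gives $|z-\hat z|=o(1/N)$. Theorem 2.3(4), with $\gamma_L=5dN^{-1}\log L$, shows that no other zero lies within $B/N$ of $z$. Since $\hat z$ is a zero, $z=\hat z$. This zero is simple by Theorem 2.2.

On $I$, the function $Z$ is real, and (2.6) reads $Z/\zeta^N=2q_+\cos N\varphi+o(1)$, where $\varphi$ is a continuous argument of $\zeta_+$. Since $\psi=e^{2i\varphi}$ on $I$, the function $\varphi$ is monotone with speed $\frac12|v_+-v_-|\ge\alpha/2$.

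Cut $I$ at the points where $N\varphi\in\pi\mathbb Z$. The number of pieces is $\frac N{2\pi}\int_I|v_+-v_-|\,|dz|+O(1)$. On every piece except possibly the two end pieces, $Z$ changes sign. All zeros in a piece have $\cos N\varphi=o(1)$, so they lie within $o(1/N)$ of each other. Hence each piece contains at most one zero. ∎

### 2.4. Discussion

Theorems 2.2–2.4 need neither A3 nor A4, and their proofs use only first derivatives of the $\zeta_m$. They are independent of Theorem 2.1.

The proof of Theorem 2.3 also gives more than is stated. It uses only that $N\gamma_L\to\infty$, that $N\delta_L\to0$ uniformly, and the estimate (4.9) below. Therefore (2.3) can be weakened to $N\gamma_L\to\infty$ if the second value of $\delta_L$ is replaced by

$$e^{-\tau L}+N^{-1}e^{-N\gamma_L/2}.$$

The coefficient of $e^{-N\gamma_L/2}$ is then smaller than in [3] by a factor $N^2$.

## 3. Characterization of phase diagrams

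In polar coordinates about a coexistence point, Theorem 2.1 reduces to the implicit function theorem.

*Proof of Theorem 2.1.* Fix $z_0\in\mathscr O$ and let $s=|\mathcal Q(z_0)|$. Near $z_0$ only phases from $\mathcal Q(z_0)$ can be stable, so for $s=1$ a small disc is of type (1).

Let $s\ge2$. For $m\in\mathcal Q(z_0)$, put $u_m=\log|\zeta_m|$ and

$$g_m(t,\vartheta)=\frac{u_m(z_0+te^{i\vartheta})-u_m(z_0)}t=\int_0^1\nabla u_m(z_0+xte^{i\vartheta})\cdot e^{i\vartheta}\,dx.$$

The integral shows that $g_m$ is $C^1$ across $t=0$. By A2, $g_m(0,\vartheta)=\operatorname{Re}(v_me^{i\vartheta})$, where $v_m=v_m(z_0)$. For small $t>0$, the phases stable at $z_0+te^{i\vartheta}$ are those that maximize $g_m(t,\vartheta)$.

At $t=0$ we are maximizing a linear functional over the vertices of a strictly convex polygon, or over the ends of a segment if $s=2$. The maximizer is unique except at $s$ distinct angles $\vartheta_1,\dots,\vartheta_s$. At each of these, exactly two phases $m,n$ tie, and

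$$|\partial_\vartheta(g_m-g_n)(0,\vartheta_j)|=|v_m-v_n|\ne0.$$

Near $(0,\vartheta_j)$, the set $\{g_m=g_n\}$ is therefore a $C^1$ graph $\vartheta=\vartheta_j(t)$, and the other phases remain strictly smaller. At angles outside these neighborhoods, the maximizer remains unique for small $t$, by compactness.

Thus, for small $\epsilon$, the set $\mathscr G\cap\mathbb D_\epsilon(z_0)$ is the union of the $s$ arcs $t\mapsto z_0+te^{i\vartheta_j(t)}$, $0\le t<\epsilon$. They meet only at $z_0$ and leave it in distinct directions. Each lies on a level curve $\{u_m=u_n\}$, which is a regular $C^2$ curve near $z_0$ by A2 and A3. For $s=2$, the two arcs together form that curve. So the disc is of type (2) or (3), and compactness gives the finite cover.

It follows that the multiple points are isolated and that the rest of $\mathscr G$ is a one-dimensional $C^2$ submanifold. Its components are the required arcs and closed curves. ∎

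## 4. Partition function zeros

From now on we assume A1, A2 and B, and take $L$ large. All $O(\cdot)$ and $o(\cdot)$ bounds are uniform in $z$ and $w$. For a $C^1$ map $\Phi$ of the plane, $\Phi'$ denotes the real differential and $|\cdot|$ the operator norm. A complex number is identified with multiplication by that number.

Given a center $z\in\mathscr O$, define

$$\mathcal P=\Bigl\{k:a_k(z)<\frac{3\kappa}{4L}\Bigr\},\qquad c_k=q_k\Bigl(\frac{\zeta_k(z)}{\zeta(z)}\Bigr)^N,\qquad\text{so that}\quad|c_k|=q_ke^{-Na_k(z)}.$$

For $k\in\mathcal P$, write $v_k=v_k(z)$. By B2, $|v_k-b_k(z)|\le e^{-\tau L}$. So B3 gives

$$|v_k|\le M+1,\qquad|v_j-v_k|\ge\tfrac34\tilde\alpha\qquad(j,k\in\mathcal P,\ j\ne k).\tag{4.1}$$

The rescaled partition function and the rescaled terms, for $k\in\mathcal P$, are

$$F(w)=\frac{Z(z+w/N)}{\zeta(z)^N},\qquad G_k(w)=q_k\frac{\zeta_k(z+w/N)^N}{\zeta(z)^N},\qquad E_k(w)=c_ke^{v_kw}.$$

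Set $\Lambda=\sum_{k\in\mathcal P}|E_k|$. The following two lemmas are proved in Sect. 5.

**Lemma 4.1.** *For every $z\in\mathscr O$,*

$$F(0)=\sum_{k\in\mathcal P}c_k+O(Ne^{-\tau L}).\tag{4.2}$$

*Suppose $0<R\le N^{1/4}$ and $\mathbb D_{R/N}(z)\subset\mathscr O$, and put $\eta=(1+R)^2/N$. Then, on $\mathbb D_R(0)$,*

$$F^{(\ell)}=\sum_{k\in\mathcal P}v_k^\ell E_k+O(\eta\Lambda)\qquad(0\le\ell\le r),\tag{4.3}$$

$$G_k=E_k+O(\eta|E_k|),\qquad G_k'=E_k'+O(\eta|E_k|)\qquad(k\in\mathcal P).\tag{4.4}$$

**Lemma 4.2.** *Let $\Phi\colon\mathbb D_s(w_0)\to\mathbb C$ be $C^1$, and suppose $|\Phi'-\lambda|\le|\lambda|/2$ for some complex $\lambda\ne0$. Then $\Phi$ has at most one zero. It has a zero if $2|\Phi(w_0)|<|\lambda|s$.*

If $m$ is stable at $z$, then $|c_m|=q_m\ge1$. If also $Z(z)=0$, then (4.2) forces

$$|c_n|\ge\frac1{2r},\quad\text{and hence}\quad a_n(z)=O(1/N),\quad\text{for some }n\ne m.\tag{4.5}$$

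### 4.1. Root degeneracy

*Proof of Theorem 2.2.* Let $Z(z)=0$ and let $m$ be stable at $z$. By (4.5), $z\in\mathscr G_{\omega_L/N}$ for large $L$.

Suppose $z\in\mathscr U_{\kappa/L}(\mathcal Q)$. By (2.1) and $d\ge2$, we have $m\in\mathcal Q$, and $c_k=o(1)$ for $k\notin\mathcal Q$. Let $p(x)=\prod(x-v_k)$, where $k$ runs over $(\mathcal P\cap\mathcal Q)\setminus\{m\}$. Since $\mathscr O$ is open, (4.3) applies at $w=0$ with some $R\le1$. It gives

$$\bigl(p(\partial_w)F\bigr)(0)=c_mp(v_m)+o(1),$$

which is nonzero by (4.1). So $F$ vanishes at $0$ to order at most $\deg p\le|\mathcal Q|-1$. ∎

### 4.2. Two-phase coexistence

*Proof of Theorem 2.3.* From (2.3) we have

$$N\gamma_L\to\infty,\qquad\sup_z N\delta_L(z)\to0,\qquad e^{-\tau L}\le e^{-N\gamma_L/2}.\tag{4.6}$$

Let $\mathcal Q=\{m,n\}$, and rescale about the point $z$ in the claim.

*Step 1: Reduction to two terms.* For $k\notin\mathcal Q$, (2.1) gives $a_k(z)\ge\gamma_L/2$, so $c_k=O(e^{-N\gamma_L/2})=o(1)$. Hence one phase of $\mathcal Q$, say $m$, is stable at $z$.

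The other phase has $a_n(z)=O(1/N)$. This is trivial if $z\in\mathscr G$, follows from (4.5) if $Z(z)=0$, and follows from (2.2) if $z\in\Omega_L(\mathcal Q)$. Thus $\mathcal Q\subset\mathcal P$.

Put $G=G_m+G_n$ and $E=E_m+E_n$. Then

$$E'=(v_m-v_n)E_m+v_nE.\tag{4.7}$$

If $R$ is bounded by a fixed constant and $\mathbb D_{R/N}(z)\subset\mathscr O$, Lemma 4.1 gives

$$F=E+o(1),\qquad F'=E'+o(1),\qquad G'=E'+o(1)\qquad\text{on }\mathbb D_R(0).\tag{4.8}$$

On this disc $G_m$ and $G_n$ do not vanish, by (4.4). So $G(w)=0$ exactly when $z+w/N$ solves (2.2).

At the center, $G(0)=E(0)$, and there is a constant $A>0$ such that

$$|F(0)-G(0)|\le AN\delta_L(z).\tag{4.9}$$

Indeed, by (4.2) the difference is $\sum_{k\in\mathcal P\setminus\mathcal Q}c_k+O(Ne^{-\tau L})$. If $z\in\mathscr U_{2\kappa/L}(\mathcal Q)$, the sum is empty by (2.1). Otherwise both terms are $O(Ne^{-N\gamma_L/2})$, by (4.6).

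*Step 2: Claims (2)–(4).* In these claims one of $F(0)$ and $G(0)$ vanishes. By (4.9), both have modulus at most $AN\delta_L(z)=o(1)$. By (4.7), (4.1) and $|c_m|\ge1$, the number $\lambda=E'(0)$ then satisfies $|\lambda|\ge\tilde\alpha/2$.

Since $E''=O(1)$ on the unit disc, there is a constant $B\in(0,1]$ with $|E'-\lambda|\le\tilde\alpha/8$ on $\mathbb D_B(0)$. By (4.8), Lemma 4.2 therefore applies to both $F$ and $G$ on $\mathbb D_R(0)$, whenever $R\le B$ and $\mathbb D_{R/N}(z)\subset\mathscr O$.

The choice $R=B$ proves (4). Next take $R=CN\delta_L(z)$ with $C=5A/\tilde\alpha$. Then $R\le B$ for large $L$, and

$$2\max\{|F(0)|,|G(0)|\}\le2AN\delta_L(z)<|\lambda|R.$$

So each of $F$ and $G$ has exactly one zero in $\mathbb D_R(0)$. The zero of $F$ is simple, because $|F'|\ge|\lambda|/2$. This proves (2) and (3).

*Step 3: Claim (1).* Here $|c_m|=q_m$ and $|c_n|=q_n$. With the principal logarithm, $E$ vanishes at

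$$w_0=\frac{\log(-c_n/c_m)}{v_m-v_n}.$$

By (4.1), $|w_0|\le D-1$ for $D=1+2(\pi+\log\max_kq_k)/\tilde\alpha$. By (4.7), $\lambda=E'(w_0)$ is bounded away from zero, while $E''=O(1)$ on $\mathbb D_D(0)$.

Now use (4.8) with $R=D$. It gives $F(w_0)=o(1)$, and $|F'-\lambda|\le|\lambda|/2$ on $\mathbb D_s(w_0)$ for some constant $s\in(0,1]$. Lemma 4.2 provides a zero of $F$ in $\mathbb D_s(w_0)\subset\mathbb D_D(0)$. ∎

### 4.3. Multiple phase coexistence

At a multiple point both functions to be compared are analytic, so Rouché's theorem is available. The next lemma supplies the contours.

**Lemma 4.3.** *Fix distinct $v_1,\dots,v_q\in\mathbb C$. There are $c,\sigma_0>0$ with the following property. For all $c_1,\dots,c_q,w_0\in\mathbb C$ and $0<\sigma\le\sigma_0$, there is $s\in(0,\sigma/2)$ such that*

$$\Bigl|\sum_kc_ke^{v_kw}\Bigr|\ge c\,\sigma^{q-1}\sum_k|c_ke^{v_kw}|\qquad\text{whenever }|w-w_0|=s.$$

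*Proof of Theorem 2.4.* Rescale about $z_{\rm M}$. For large $L$ we have $\mathcal P=\mathcal Q$, and (2.4) becomes $E(w)=0$ for $E=\sum_{k\in\mathcal Q}E_k$. The exponents $v_k$ do not depend on $L$ and are distinct by (4.1).

Put $R=N\rho_L=o(N^{1/(2q)})$ and $\sigma=N^{-1/q}$. Lemma 4.1 gives

$$|F-E|=O\bigl((R+2)^2/N\bigr)\Lambda=o(\sigma^{q-1})\Lambda\qquad\text{on }\mathbb D_{R+1}(0).$$

By Lemma 4.3, every point of $\overline{\mathbb D_R(0)}$ is the center of an open disc of diameter less than $\sigma$ on whose boundary $|F-E|<|E|$. Choose finitely many of these discs, $\Delta_1,\dots,\Delta_J$, that cover $\overline{\mathbb D_R(0)}$, and let $V$ be their union.

Then $\mathbb D_R(0)\subset V\subset\mathbb D_{R+\sigma}(0)$. Moving a point radially inward to the circle $|w|=R$ decreases its distance from every center. Hence $V$ is star-shaped about $0$, and so it is connected and simply connected.

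Every nonempty intersection of the $\Delta_j$ is a convex domain with $|F-E|<|E|$ on its boundary. By Rouché's theorem, $F$ and $E$ have equally many zeros in it. By inclusion–exclusion, the same holds in each set $\Delta_j\setminus\bigcup_{i<j}\Delta_i$. These sets partition $V$ and have diameter less than $\sigma$. Pair the zeros within each of them, and take $\mathscr U=z_{\rm M}+V/N$. ∎

## 5. Technical lemmas

### 5.1. Proof of Lemma 4.1

*Step 1: The disc lies in $\mathscr U_{\kappa/L}(\mathcal P)$.* On the open set $\mathscr S_{\kappa/L}(k)$, B2 and B3 give

$$|\zeta_k'/\zeta_k-b_k|\le e^{-\tau L},\qquad|b_k|\le M,\qquad|b_k'|\le M+M^2.\tag{5.1}$$

So $\log|\zeta_k|$ is locally $(M+1)$-Lipschitz on that set. Near any point, $\log\zeta$ is the maximum of $\log|\zeta_k|$ over the phases stable at that point. Hence $\log\zeta$ is locally $(M+1)$-Lipschitz on all of $\mathscr O$.

It follows that $\min\{a_k,7\kappa/(8L)\}$ is locally $2(M+1)$-Lipschitz on $\mathscr O$, since it is constant near each point outside $\mathscr S_{\kappa/L}(k)$. On the convex set $\mathbb D_{R/N}(z)$ it therefore varies by $O(N^{-3/4})$, which is $o(1/L)$ because $d\ge2$.

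Throughout the disc we thus have $a_k<\kappa/L$ for $k\in\mathcal P$, and $a_k>\kappa/(2L)$ for $k\notin\mathcal P$. So the disc lies in $\mathscr U_{\kappa/L}(\mathcal P)$.

*Step 2: The individual terms.* Let $k\in\mathcal P$ and $|w|<R$. By (5.1), both $b_k(z+w/N)$ and $G_k'(w)/G_k(w)$ equal $v_k+O((1+R)/N)$. Integrating along $[0,w]$ from $G_k(0)=c_k$ gives $G_k=E_ke^{O(\eta)}$. Since $\eta=O(N^{-1/2})$, this proves (4.4).

*Step 3: The sum.* Let $H_k(w)=q_k\zeta(z)^{-N}\zeta_k^{(L)}(z+w/N)^N$. By B2,

$$H_k=G_k\bigl(1+O(Ne^{-\tau L})\bigr).\tag{5.2}$$

Any phase stable at $z+w/N$ belongs to $\mathcal P$, so

$$\bigl(\zeta(z+w/N)/\zeta(z)\bigr)^N\le\sum_{k\in\mathcal P}|G_k(w)|=O(\Lambda(w)).$$

Hence B4 gives

$$F^{(\ell)}=\sum_{k\in\mathcal P}H_k^{(\ell)}+O(Ne^{-\tau L}\Lambda).\tag{5.3}$$

Every $z$ admits some radius $R>0$, and $\Lambda(0)=O(1)$. So (5.2) and (5.3), at $w=0$ and $\ell=0$, prove (4.2).

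Finally, differentiating a product of $N$ factors $\ell$ times produces $N^\ell$ terms. In all but $O(N^{\ell-1})$ of them, the derivatives fall on distinct factors. By B3, it follows that

$$H_k^{(\ell)}(w)=\bigl(b_k(z+w/N)^\ell+O(1/N)\bigr)H_k(w).$$

By Step 2 and (5.2), the right-hand side is $v_k^\ell E_k+O(\eta|E_k|)$. Substituting into (5.3) proves (4.3). ∎

### 5.2. Proofs of Lemmas 4.2 and 4.3

*Proof of Lemma 4.2.* The zeros of $\Phi$ are the fixed points of $T(w)=w-\Phi(w)/\lambda$. This map is $\frac12$-Lipschitz, so it has at most one fixed point. If $t=2|\Phi(w_0)/\lambda|<s$, then $T$ maps the closed disc of radius $t$ about $w_0$ into itself. The contraction principle gives a fixed point there. ∎

*Proof of Lemma 4.3.* We may assume that the coefficients do not all vanish. After translating and normalizing, we may also assume that $w_0=0$ and $\sum_k|c_k|=1$. All constants below depend only on $v_1,\dots,v_q$.

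Let $P$ be the Taylor polynomial of order $q-1$ of $E=\sum_kc_ke^{v_kw}$ at $0$. On the unit disc, $E-P=O(|w|^q)$ and $\sum_k|c_ke^{v_kw}|=O(1)$.

Choose $m$ with $|c_m|\ge1/q$, and put $p(x)=\prod_{k\ne m}(x-v_k)$. Then

$$\bigl(p(\partial_w)P\bigr)(0)=\bigl(p(\partial_w)E\bigr)(0)=c_mp(v_m).$$

So the moduli of the coefficients of $P$ sum to at least a constant $c'>0$. Write $P=\beta\prod_j(w-w_j)$, with at most $q-1$ factors. Then $|\beta|\prod_j(1+|w_j|)\ge c'$.

Let $\sigma\le1$, and divide $(0,\sigma/2)$ into $q$ equal open intervals. One of them contains none of the numbers $|w_j|$. Let $s$ be its midpoint. For $|w|=s$ we have $|w-w_j|\ge\sigma/(4q)$, and therefore

$$1+|w_j|\le2+|w-w_j|\le\frac{12q}{\sigma}|w-w_j|.$$

Thus $|P(w)|\ge c'(\sigma/(12q))^{q-1}$ on this circle. For small $\sigma$, this is at least twice the remainder $|E-P|=O(\sigma^q)$, and the claim follows. ∎

## References

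1. Beraha, S., Kahane, J., Weiss, N.J.: Limits of zeroes of recursively defined families of polynomials. In: *Studies in Foundations and Combinatorics*, Academic Press, 1978, pp. 213–232.
2. Biskup, M., Borgs, C., Chayes, J.T., Kleinwaks, L.J., Kotecký, R.: General theory of Lee-Yang zeros in models with first-order phase transitions. Phys. Rev. Lett. **84**, 4794–4797 (2000).
3. Biskup, M., Borgs, C., Chayes, J.T., Kleinwaks, L.J., Kotecký, R.: Partition function zeros at first-order phase transitions: A general analysis. Commun. Math. Phys. **251**, 79–131 (2004).
4. Biskup, M., Borgs, C., Chayes, J.T., Kotecký, R.: Partition function zeros at first-order phase transitions: Pirogov-Sinai theory. J. Stat. Phys. **116**, 97–155 (2004).
5. Borgs, C., Imbrie, J.Z.: A unified approach to phase diagrams in field theory and statistical mechanics. Commun. Math. Phys. **123**, 305–328 (1989).
6. Borgs, C., Kotecký, R.: A rigorous theory of finite-size scaling at first-order phase transitions. J. Stat. Phys. **61**, 79–119 (1990).
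7. Lee, T.D., Yang, C.N.: Statistical theory of equations of state and phase transitions. II. Phys. Rev. **87**, 410–419 (1952).
8. Levin, B.Ya.: *Distribution of Zeros of Entire Functions*. American Mathematical Society, 1980.
9. Sjöstrand, J.: Counting zeros of holomorphic functions of exponential growth. arXiv:0910.0346.
10. Sokal, A.D.: Chromatic roots are dense in the whole complex plane. Combin. Probab. Comput. **13**, 221–261 (2004).
11. Yang, C.N., Lee, T.D.: Statistical theory of equations of state and phase transitions. I. Phys. Rev. **87**, 404–409 (1952).
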